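\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\B}{\mathcal{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\At}{\widetilde{\mathsf{A}}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Cos}{Cos}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\title{Coxeter truncation polytopes and hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

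\begin{document}

\begin{abstract}
Choi, Lee and Marquis proved that the deformation space of an irreducible, large, $2$-perfect Coxeter truncation polytope of dimension $d\geqslant 4$ is a finite union of open cells, that it is connected exactly when it has a hyperbolic point, and that $d\leqslant 9$. We give a short proof of their theorem, using only linear algebra and the list of spherical and affine Coxeter diagrams. The proof identifies the deformation space with the complement of finitely many linear hyperplanes in the first cohomology of a graph. The hyperbolic point, when it exists, is the origin.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A geometric structure may be rigid in one geometry and flexible in a larger one. For example, a compact hyperbolic Coxeter polytope of dimension at least $3$ is determined by its dihedral angles, but it can often be deformed, with the same angles, once its reflections are allowed to be projective. By Vinberg's theory \cite{Vin71}, each deformation gives a convex real projective structure on the corresponding orbifold.

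These deformations are the solutions of a system of polynomial equations and inequalities, and their global topology is known for few classes of polytopes. This paper concerns one such class, the \emph{truncation polytopes}, which arise from a simplex by cutting off one vertex at a time.

\subsection{Deformation space of truncation polytopes}

A \emph{labeled polytope} $\GG$ is a combinatorial polytope with a prescribed angle $\pi/m$ on each ridge. It determines a Coxeter group generated by its facets, and it is called \emph{irreducible} or \emph{large} if this group is. It is \emph{$2$-perfect} if the facets through any edge generate a finite subgroup. The \emph{deformation space} $\B(\GG)$ consists of the projective Coxeter polytopes realizing $\GG$, up to isomorphism (see Section \ref{sec:prelim}). We write $e_+(\GG)$ for the number of ridges whose label is not $\pi/2$. Our aim is a new proof of the following theorem.

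\begin{maintheorem}[Choi--Lee--Marquis {\cite[Th.~A]{CLM22}}]\label{thm:A}
Suppose that a labeled truncation polytope $\GG$ of dimension $d\geqslant 4$ is irreducible, large and $2$-perfect, and that $\B(\GG)\neq\varnothing$. Then:
\begin{itemize}
\item $d\leqslant 9$;
\item $\B(\GG)$ has finitely many connected components, and each is an open cell of dimension $e_+(\GG)-d$;
\item $\B(\GG)$ is connected if and only if $\GG$ is realized by a hyperbolic Coxeter polytope.
\end{itemize}
\end{maintheorem}

\subsection{Global coordinates}\label{subsec:coordinates}

Number the facets $1,\dotsc,n$ in order of appearance, so that $1,\dotsc,d+1$ come from the initial simplex. Let $\D$ be the graph on these $n$ nodes with the following edges:
\begin{itemize}
\item one edge $\{s,t\}$ for each ridge $s\cap t$ whose label is not $\pi/2$;
\item one edge $\{f_k,k\}$ for each $k\geqslant d+2$, where $f_k<k$ is the first facet disjoint from $k$.
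\end{itemize}
The Cartan matrix $A$ of a Coxeter polytope $P$ realizing $\GG$ defines a $1$-cochain on $\D$ by
\begin{equation}\label{eq:omega}
\omega_A(s,t)=\frac12\log\frac{A_{st}}{A_{ts}}.
\end{equation}
A \emph{prismatic circuit} is a set $\delta$ of $d$ facets with no common point, any $d-1$ of which have a common point. If its Coxeter diagram is $\At_{d-1}$, then $\delta$ is a cycle of $\D$, and we write $\omega(\delta)$ for the sum of a cochain $\omega$ around this cycle, in either orientation.

\begin{maintheorem}\label{thm:B}
Let $\GG$ be an irreducible, $2$-perfect labeled truncation polytope of dimension $d\geqslant 3$. Then $\B(\GG)\neq\varnothing$ if and only if every prismatic circuit is Lann\'er or $\At_{d-1}$. In that case, $[P]\mapsto[\omega_A]$ is a homeomorphism from $\B(\GG)$ onto
\[
\bigl\{\,[\omega]\in H^1(\D,\R)\ \big|\ \omega(\delta)\neq0\text{ for every $\At_{d-1}$ prismatic circuit }\delta\,\bigr\}.
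\]
\end{maintheorem}

The cells of Theorem \ref{thm:A} are the chambers of this arrangement, and $e_+(\GG)-d$ is the first Betti number of $\D$. The complement of a linear arrangement is connected exactly when it contains the origin, which explains the last item.

\begin{rem}
The existence criterion in Theorem \ref{thm:B} is not new: for large $\GG$ and $d\geqslant4$ it is part of \cite[Th.~C]{CLM22}. Dimension $3$ was settled earlier by Marquis \cite{Mar10}, and polygons by Goldman \cite{Gol77}.
\end{rem}

\subsection{Comparison with earlier work}

The proof in \cite{CLM22}, modeled on \cite{Mar10}, cuts $\GG$ into once-truncated simplices. It treats four types of simplices, read off from Maxwell's classification \cite{Max82}, and uses the truncation and cutting results of \cite{Mar17}. The pieces are then reassembled by a bending fibration, and the dimension is found by a further induction. Ko \cite{Ko26} uses the same decomposition.

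We instead add the facets one at a time, and each step comes down to one quadratic equation with exactly one positive root. No polytope is split or glued, and there is no need to distinguish types of simplices, or essential from non-essential circuits. We use no result of \cite{CLM22,Mar10,Mar17}. We also do not use the lists of Lann\'er, quasi-Lann\'er or $2$-Lann\'er diagrams, even for the bound $d\leqslant9$.

Several ideas come from elsewhere. The periods of $2\omega_A$ are the normalized cyclic products of \cite{CLM22}, which go back to Vinberg's cyclic products \cite{Vin71}, and the coordinate on $\{f_k,k\}$ takes the place of the bending parameter of \cite{Mar10,CLM22}. Ordering the facets by truncation was used for smoothness and dimension results by Choi--Lee \cite{CL15} and Choi--Seo \cite{CS26}. Our key tool is that the Cartan matrix of a prismatic circuit has an entrywise negative inverse. This is a known property of Fan's $N$-matrices \cite{Fan66,Joh82}. Seo \cite[Lem.~3.3]{Seo26} combines the same sign property, for $2\times2$ blocks, with a Schur complement to show that certain labeled cubes are not realizable. Schur complements are also a standard tool in low-rank matrix completion (see \cite{CJRW89}).

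\subsection*{Organization of the paper}

Section \ref{sec:prelim} fixes the definitions. Section \ref{sec:matrices} proves two lemmas on Coxeter diagrams and their matrices. Section \ref{sec:truncation} expresses a truncation by linear relations and applies them to prismatic circuits. Section \ref{sec:param} contains the induction and the proofs of Theorems \ref{thm:B} and \ref{thm:A}.

\section{Preliminary}\label{sec:prelim}

Inequalities between matrices or vectors are meant entrywise. We write $A_{TT'}$ for the submatrix of $A$ with rows $T$ and columns $T'$, and $A_T$ for $A_{TT}$. The adjugate $\adj A$ satisfies $A\adj A=(\det A)\,\mathrm{Id}$.

\subsection{Coxeter groups}

Let $(m_{st})_{s,t\in S}$ be a Coxeter matrix. In its diagram, $s$ and $t$ are \emph{joined}, by an edge of label $m_{st}$, when $m_{st}\geqslant3$. We identify $T\subset S$ with the subdiagram it induces, and set $\Cos_T=(-2\cos(\pi/m_{st}))_{s,t\in T}$. The set $T$ is \emph{spherical} if it generates a finite group. A connected set $T$ is \emph{affine} if $\Cos_T$ is positive semidefinite and singular. The Coxeter group is \emph{irreducible} if $S$ is connected, and \emph{large} if a finite index subgroup surjects onto a non-abelian free group.

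The following classical theorem is all that we need about Coxeter groups.

\begin{theorem}[see {\cite[Chap.~2, 4 and 6]{Hum90}}]\label{thm:coxeter}
A diagram $T$ is spherical if and only if $\Cos_T$ is positive definite. Spherical diagrams are forests, and the connected ones with $9$ nodes are $\mathsf A_9$, $\mathsf B_9$ and $\mathsf D_9$. The diagrams $\mathsf A_\ell,\mathsf B_\ell,\mathsf D_\ell$ are spherical, and $\At_\ell,\widetilde{\mathsf B}_\ell,\widetilde{\mathsf C}_\ell,\widetilde{\mathsf D}_\ell$ are affine. The only affine cycles are the $\At_\ell$. The proper subdiagrams of an affine diagram are spherical, and its group is virtually abelian, hence not large.
\end{theorem}

A set $T$ is \emph{critical} if it is not spherical but all its proper subsets are. A critical set is connected, and $\det\Cos_T\leqslant0$ by Sylvester's criterion. It is affine if this determinant vanishes, and is called \emph{Lann\'er} otherwise.

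A \emph{Cartan matrix on $T$} is a $T\times T$ matrix $A$ with diagonal entries $2$ such that, for $s\neq t$:
\begin{itemize}
\item $A_{st}=0$ if $m_{st}=2$, and $A_{st}<0$ otherwise;
\item $A_{st}A_{ts}=4\cos^2(\pi/m_{st})$ if $m_{st}<\infty$, and $A_{st}A_{ts}\geqslant4$ otherwise.
\end{itemize}
A \emph{cochain} on a graph is a real function $\omega$ on the oriented edges with $\omega(t,s)=-\omega(s,t)$. If all labels in $T$ are finite, then \eqref{eq:omega} is a homeomorphism from the Cartan matrices on $T$ to the cochains on the diagram $T$. Its inverse $\omega\mapsto A_T(\omega)$ is given on joined pairs by
\begin{equation}\label{eq:entries}
A_{st}=-2\cos(\pi/m_{st})\,e^{\omega(s,t)}.
\end{equation}

\subsection{Coxeter polytopes and deformation space}

Let $\GG$ be a simple labeled $d$-polytope, $d\geqslant3$, with set of facets $S$. Two facets $s,t$ that meet are \emph{adjacent}: they share a ridge, whose label we denote by $\pi/m_{st}$. For disjoint facets we set $m_{st}=\infty$. This is the Coxeter matrix of $\GG$. If $\GG$ is $2$-perfect, then $m_{st}<\infty$ for adjacent facets, since every ridge contains an edge.

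Let $V=\R^{d+1}$, and let $\mathbb S^d$ be the sphere of rays of $V$. A family $(\alpha_s)_{s\in S}$ in $V^*$ \emph{has type $\GG$} if the inequalities $\alpha_s\leqslant0$ define a properly convex $d$-polytope $P\subset\mathbb S^d$, and $s\mapsto P\cap\{\alpha_s=0\}$ extends to an isomorphism between the face posets of $\GG$ and $P$.

\begin{de}
A \emph{realization} of $\GG$ is a family $(\alpha_s,b_s)_{s\in S}$ in $V^*\times V$ such that $(\alpha_s)$ has type $\GG$ and $A=(\alpha_s(b_t))_{s,t}$ is a Cartan matrix on $S$. The polytope $P$ with the reflections $\sigma_s=\mathrm{Id}-\alpha_s\otimes b_s$ is then a \emph{Coxeter polytope realizing $\GG$}. Let $\RR(\GG)$ be the space of realizations modulo $\mathrm{GL}(V)$. The \emph{deformation space} $\B(\GG)$ is the quotient of $\RR(\GG)$ by the rescalings
\begin{equation}\label{eq:rescale}
(\alpha_s,b_s)\longmapsto(e^{u_s}\alpha_s,\,e^{-u_s}b_s),\qquad u\in\R^S.
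\end{equation}
Both spaces carry the quotient topology.
\end{de}

\begin{rem}
This is the space defined in \cite{CLM22}. There, $A_{st}A_{ts}\geqslant4$ is not required of disjoint facets, but it follows \cite[Th.~7]{Vin71}. Indeed, if $A_{st}A_{ts}<4$, then $A_{\{s,t\}}^{-1}\geqslant0$. Adding a suitable nonnegative combination of $b_s$ and $b_t$ to an interior point of $P$ then gives a point of $P$ lying on both $s$ and $t$.
\end{rem}

A Coxeter polytope is \emph{hyperbolic} if, for some form of signature $(d,1)$ on $V$, the $\sigma_s$ are reflections of an associated hyperbolic space $\HH^d\subset\mathbb S^d$, and every facet meets $\HH^d$. The proof of Theorem \ref{thm:A} works with or without this last requirement.

\section{Critical and 2-Lann\'er diagrams}\label{sec:matrices}

\begin{lemma}\label{lem:signs}
Let $A$ be a Cartan matrix on a set $T$ whose labels are finite.
\begin{enumerate}
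\item If $T$ is spherical, then $\det A>0$ and $A^{-1}\geqslant0$.
\item If $T$ is critical, then $\det A\leqslant0$ and $\adj A>0$. Hence $A^{-1}<0$ if $A$ is invertible.
\item If $T$ is critical, then $A$ is invertible if and only if either $T$ is Lann\'er, or $T$ is of type $\At$ and $\omega_A(T)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand $\det A$ over permutations. The term of a product of disjoint transpositions depends only on the labels. If $T$ is a forest, all other terms vanish, so $\det A=\det\Cos_T$. If $T$ is a cycle, the two rotations also contribute, and \eqref{eq:entries} gives
\[
\det A=\det\Cos_T-2c\,\bigl(\cosh\omega_A(T)-1\bigr),
\]
where $c>0$ is the product of the numbers $2\cos(\pi/m_{st})$ along the cycle. A critical diagram is a tree or a cycle, because a shortest cycle in it is a non-spherical subdiagram. With Theorem \ref{thm:coxeter}, this proves all the claims about $\det A$.

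The entry $(\adj A)_{st}$ is the coefficient of $A_{ts}$ in $\det A$. Grouping the permutations that send $t$ to $s$ according to their cycle through $t$, we get the path formula (see \cite{MODW89})
\[
(\adj A)_{st}=\sum_{\gamma}(-A_{s_0s_1})\cdots(-A_{s_{\ell-1}s_\ell})\,\det A_{T\sm\gamma}.
\]
Here $\gamma=(s_0,\dotsc,s_\ell)$ runs over the simple paths from $s$ to $t$ in the diagram, and an empty product or determinant is $1$. If $T$ is spherical or critical, each $T\sm\gamma$ is spherical, so each term is positive. Thus $\adj A\geqslant0$, and $\adj A>0$ if $T$ is connected.
\end{proof}

A diagram $L$ with $d+1\geqslant4$ nodes is \emph{$2$-Lann\'er} if it is connected, is neither spherical nor affine, and all its subsets with $d-1$ nodes are spherical. The next lemma is due to Maxwell \cite{Max82}. We give a proof that needs no enumeration.

\begin{lemma}\label{lem:lanner}
If $L$ is a $2$-Lann\'er diagram with $d+1$ nodes, then $\Cos_L$ has signature $(d,1)$, and $d\leqslant9$.
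\end{lemma}

\begin{proof}
The matrix $C=\Cos_L$ has a negative eigenvalue and at least $d-1$ positive ones. Write $L=T\cup\{s\}$ with $s\notin T$. If $T$ is spherical, then $C$ has $d$ positive eigenvalues. Otherwise $T$ is critical. Since $C_{Ts}\leqslant0$ is nonzero, Lemma \ref{lem:signs} gives
\[
\det C=2\det C_T-C_{sT}\,(\adj C_T)\,C_{Ts}<0,
\]
so the remaining eigenvalue is again positive.

Suppose that $d\geqslant10$. Every connected subset of $L$ with at most $9$ nodes lies in a connected subset with exactly $9$ nodes, which is $\mathsf A_9$, $\mathsf B_9$ or $\mathsf D_9$. It follows that in $L$:
\begin{itemize}
\item an edge of label $\geqslant4$ has label $4$ and joins a leaf to a node of valence $2$;
\item a node of valence $\geqslant3$ has valence $3$ and is joined to two leaves.
\end{itemize}
Indeed, both properties hold in $\mathsf A_9$, $\mathsf B_9$ and $\mathsf D_9$, whereas a failure in $L$ would be witnessed by a connected set of at most $6$ nodes and would persist in every subdiagram containing that set.

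So deleting the leaves of $L$ gives a cycle or a path with all labels $3$, and its nodes of valence $2$ carry no leaf of $L$. In the case of a cycle, $L=\At_d$. In the case of a path, each of the two ends carries either one leaf with label $3$, or one leaf with label $4$, or two leaves with label $3$. Then $L$ is of type $\mathsf A$, $\mathsf B$, $\mathsf D$, $\widetilde{\mathsf B}$, $\widetilde{\mathsf C}$ or $\widetilde{\mathsf D}$. In all cases $L$ is spherical or affine, a contradiction.
\end{proof}

\section{Truncation}\label{sec:truncation}

From now on, $\GG$ is an irreducible, $2$-perfect labeled truncation polytope of dimension $d\geqslant3$.

\subsection{Truncation sequence}\label{subsec:sequence}

We identify a vertex of a simple polytope with the set of the $d$ facets through it. The list of these sets determines the face poset. Fix a sequence $\GG_{d+1},\dotsc,\GG_n=\GG$, where $\GG_k$ has facets $S_k=\{1,\dotsc,k\}$, the polytope $\GG_{d+1}$ is a simplex, and $\GG_k$ is the truncation of $\GG_{k-1}$ at a vertex $\delta_k$. Thus $\delta_k$ is replaced by the $d$ vertices $(\delta_k\sm\{r\})\cup\{k\}$, with $r\in\delta_k$. For $k\geqslant d+2$, put
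\[
F_k=S_{k-1}\sm\delta_k,\qquad f_k=\min F_k.
\]
Among the subsets of $S_{k-1}$, only $\delta_k$ loses its common point in passing from $\GG_{k-1}$ to $\GG_k$, and none gains one. Also, any $d$ pairwise adjacent facets of $\GG_k$ that include $k$ form a vertex. By induction:
\begin{itemize}
\item the $\delta_k$ are distinct, and they are the prismatic circuits of $\GG$;
\item in $\GG$, the facet $k$ is adjacent to the facets in $\delta_k$ and disjoint from those in $F_k$;
\item any $d-1$ facets in $S_{d+1}$, or in $\delta_k\cup\{k\}$, meet along an edge of $\GG$, and hence form a spherical set.
\end{itemize}
We label $\GG_k$ by restricting the Coxeter matrix of $\GG$ to $S_k$.

\begin{lemma}\label{lem:cut}
Let $k\geqslant d+2$. A family $(\alpha_s)_{s\leqslant k}$ has type $\GG_k$ if and only if $(\alpha_s)_{s<k}$ has type $\GG_{k-1}$ and, for each $s\in F_k$, there is a relation
\begin{equation}\label{eq:relation}
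\alpha_s+q\,\alpha_k=\sum_{r\in\delta_k}p_r\,\alpha_r\qquad\text{with $q>0$ and all $p_r>0$.}
\end{equation}
\end{lemma}

\begin{proof}
Write $\delta=\delta_k$. Suppose that $(\alpha_s)_{s\leqslant k}$ has type $\GG_k$. The facet $k$ is a simplex bounded by $\delta$, so $(\alpha_r)_{r\in\delta\cup\{k\}}$ is a basis of $V^*$. Hence each $s\in F_k$ satisfies a relation \eqref{eq:relation} with real coefficients. Evaluation at the vertex $(\delta\sm\{r\})\cup\{k\}$ gives $p_r>0$. Evaluation at a point in the relative interior of the facet $s$ then gives $q>0$.

Suppose instead that $(\alpha_s)_{s<k}$ has type $\GG_{k-1}$ and that the relations hold. Since $\delta$ is a vertex, $(\alpha_r)_{r\in\delta\cup\{f_k\}}$ is a basis, and by \eqref{eq:relation} so is $(\alpha_r)_{r\in\delta\cup\{k\}}$.

In both directions we may therefore assume that the relations hold and that
\[
\Sigma=\{\alpha_k\geqslant0\}\cap\{\alpha_r\leqslant0\text{ for }r\in\delta\}
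\]
is a $d$-simplex. By \eqref{eq:relation}, $\alpha_s<0$ on $\Sigma$ for all $s\in F_k$. So $Q=\{\alpha_s\leqslant0\text{ for }s<k\}$ satisfies $Q\cap\{\alpha_k\geqslant0\}=\Sigma$. It is a properly convex $d$-polytope, since it contains $\Sigma$ and its defining forms span $V^*$. Of these forms, only those indexed by $\delta$ vanish somewhere on $\Sigma$. Hence the only vertex of $Q$ where $\alpha_k\geqslant0$ is the apex of $\Sigma$, which lies exactly on the facets in $\delta$ and has $\alpha_k>0$. Thus $Q\cap\{\alpha_k\leqslant0\}$ is the truncation of $Q$ at this simple vertex. Comparing the lists of vertices, it has type $\GG_k$ if and only if $Q$ has type $\GG_{k-1}$.
\end{proof}

\subsection{Prismatic circuits}

By Lemma \ref{lem:cut}, a realization of $\GG_k$ restricts to a realization of $\GG_{k-1}$. Moreover, for $\delta=\delta_k$ and $s\in F_k$, evaluating \eqref{eq:relation} on the vectors $(b_r)_{r\in\delta}$ gives a row vector $p>0$ with
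\begin{equation}\label{eq:pA}
p\,A_\delta=A_{s\delta}+q\,A_{k\delta}\leqslant0.
\end{equation}

\begin{lemma}\label{lem:critical}
If $\GG$ has a realization, then every $\delta_k$ is critical.
\end{lemma}

\begin{proof}
The proper subsets of $\delta=\delta_k$ are spherical. If $\delta$ were spherical too, then \eqref{eq:pA} and Lemma \ref{lem:signs} would give $p=(pA_\delta)A_\delta^{-1}\leqslant0$.
\end{proof}

\begin{lemma}\label{lem:joined}
Assume that every $\delta_j$ is critical, and let $k\geqslant d+2$. Then:
\begin{enumerate}
\item for each $s\in F_k$, at least one of $s$ and $k$ is joined to $\delta_k$ in the Coxeter diagram;
\item $A_{\delta_k}$ is invertible for every realization of $\GG_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $m_{sr}=m_{kr}=2$ for all $r\in\delta_k$. Then $T=\delta_k\cup\{s\}$ consists of $d+1$ pairwise adjacent facets, and $\delta_k$ is its only connected subset with $d$ nodes. The $\delta_j$ are connected and distinct, so $\delta_j\subset T$ only for $j=k$. If $j=\max T$ were at least $d+2$, we would have $\delta_j=T\sm\{j\}$ with $j<k$. Therefore $T=S_{d+1}$. This set contains $\delta_{d+2}$, so $k=d+2$.

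Each vertex of $\GG_{d+2}$ now consists of $s$ or $k$ together with a subset of $\delta_k$, so its diagram is disconnected and it cannot be $\delta_{d+3}$. Hence $n=d+2$, and $\delta_k$ is a component of the diagram of $\GG$. This contradicts irreducibility.

(2) Write $\delta=\delta_k$. By (1), the vector $pA_\delta\leqslant0$ in \eqref{eq:pA} is nonzero. By Lemma \ref{lem:signs}, $(\det A_\delta)\,p=(pA_\delta)\adj A_\delta<0$.
\end{proof}

\section{Parametrization of deformation space}\label{sec:param}

\subsection{Adding one facet}

Let $\D_k$ be the subgraph induced on $S_k$ by the graph $\D$ of Section \ref{subsec:coordinates}. On a set $T$ of pairwise adjacent facets, $\D$ agrees with the Coxeter diagram, so a cochain $\omega$ defines a Cartan matrix $A_T(\omega)$ by \eqref{eq:entries}. Put
\[
U_k=\{\,\text{cochains $\omega$ on $\D_k$}\mid A_{\delta_j}(\omega)\text{ is invertible for }d+2\leqslant j\leqslant k\,\}.
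\]

\begin{prop}\label{prop:main}
Assume that every $\delta_j$ is critical. For $d+1\leqslant k\leqslant n$, the cochain $\omega_A$ defines a homeomorphism $\RR(\GG_k)\to U_k$. Moreover, if $\omega_A=0$, then $A$ is symmetric.
\end{prop}

\begin{proof}
The map is continuous, and it takes values in $U_k$ by Lemma \ref{lem:joined}(2). By Lemma \ref{lem:cut}, the forms $\alpha_1,\dotsc,\alpha_{d+1}$ of a realization define a simplex. So each $\mathrm{GL}(V)$-orbit contains exactly one realization in which they are the coordinate forms. We show by induction on $k$ that each $\omega\in U_k$ comes from exactly one such realization, which depends continuously on $\omega$.

For $k=d+1$, the vectors $b_t$ must be the columns of $A_{S_{d+1}}(\omega)$, and this choice works. The matrix is symmetric if $\omega=0$.

Let $k\geqslant d+2$ and $\omega\in U_k$, and write $\delta,F,f$ for $\delta_k,F_k,f_k$. By induction, the restriction of $\omega$ to $\D_{k-1}$ determines the realization $(\alpha_s,b_s)_{s<k}$ of $\GG_{k-1}$. We have to find $(\alpha_k,b_k)$. The cochain $\omega$ prescribes the row $A_{k\delta}$ and the column $A_{\delta k}$ through \eqref{eq:entries}, and its only remaining value is $\omega(f,k)$.

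\medskip
\noindent\emph{The unknowns.}
Let $v\in V$ represent the vertex $\delta$ of the polytope realizing $\GG_{k-1}$, with $\alpha_f(v)=-1$. The forms $(\alpha_r)_{r\in\delta}$ vanish at $v$ and $A_\delta$ is invertible, so $v$ and $(b_r)_{r\in\delta}$ form a basis of $V$. Let $\beta\in V^*$ vanish on $(b_r)_{r\in\delta}$, with $\beta(v)=1$. Then $\beta$ and $(\alpha_r)_{r\in\delta}$ form a basis of $V^*$. For $s\in F\cup\{k\}$, put
\[
x_s=\alpha_s(v),\qquad y_s=\beta(b_s).
\]
The pairs $(\alpha_k,b_k)$ with the prescribed $A_{k\delta}$ and $A_{\delta k}$ thus correspond bijectively to the pairs $(x_k,y_k)\in\R^2$. For $s,t\in F\cup\{k\}$, we have
\begin{align}
\alpha_s&=x_s\,\beta+\sum_{r\in\delta}(A_{s\delta}A_\delta^{-1})_r\,\alpha_r,\label{eq:alpha}\\
A_{st}&=x_sy_t-N_{st},\qquad\text{where }N_{st}=-A_{s\delta}A_\delta^{-1}A_{\delta t}.\label{eq:schur}
\end{align}
The first identity is checked on the above basis of $V$, and the second is its value at $b_t$. The numbers $N_{st}$ do not depend on $(x_k,y_k)$. By Lemma \ref{lem:signs}, $A_\delta^{-1}<0$, so $N_{st}\geqslant0$. For $s\in F$, we have $x_s<0$ because $v$ is not on the facet $s$. Since $x_sy_s=2+N_{ss}\geqslant2$, also $y_s<0$.

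\medskip
\noindent\emph{The realizations.}
We claim that $(\alpha_s,b_s)_{s\leqslant k}$ is a realization of $\GG_k$ if and only if
\begin{equation}\label{eq:hyperbola}
x_k>0\qquad\text{and}\qquad x_ky_k=2+N_{kk}.
\end{equation}
The equality says that $A_{kk}=2$, and the inequality is necessary by \eqref{eq:relation} evaluated at $v$. Conversely, assume \eqref{eq:hyperbola} and let $s\in F$. By \eqref{eq:schur},
\[
A_{sk}\leqslant x_sy_k<0,\qquad A_{ks}\leqslant x_ky_s<0,\qquad A_{sk}A_{ks}\geqslant(x_sy_s)(x_ky_k)\geqslant4.
\]
So $A$ is a Cartan matrix on $S_k$. Put $q=-x_s/x_k>0$. By \eqref{eq:alpha},
\[
\alpha_s+q\,\alpha_k=\sum_{r\in\delta}p_r\,\alpha_r,\qquad\text{where }p=(A_{s\delta}+qA_{k\delta})A_\delta^{-1}.
\]
The vector $A_{s\delta}+qA_{k\delta}\leqslant0$ is nonzero by Lemma \ref{lem:joined}(1), so $p>0$. By Lemma \ref{lem:cut}, $(\alpha_s)_{s\leqslant k}$ has type $\GG_k$. This proves the claim.

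\medskip
\noindent\emph{The last coordinate.}
It remains to impose $A_{fk}=\lambda A_{kf}$, where $\lambda=e^{2\omega(f,k)}$. By \eqref{eq:schur}, \eqref{eq:hyperbola} and $x_f=-1$, this equation is
\[
\lambda\,|y_f|\,x_k^2+(\lambda N_{kf}-N_{fk})\,x_k-(2+N_{kk})=0.
\]
The leading coefficient is positive and the constant term is negative. So there is exactly one positive root, and it depends continuously on $\omega$. Since $v$ and $\beta$ also depend continuously on $\omega$, so does $(\alpha_k,b_k)$.

Finally, let $\omega=0$. Then $A_{S_{k-1}}$ is symmetric by induction and $A_{k\delta}$ is the transpose of $A_{\delta k}$, so $N$ is symmetric. By \eqref{eq:schur}, for $s,t\in F\cup\{k\}$ we have $A_{st}=A_{ts}$ if and only if $x_s/y_s=x_t/y_t$. This holds for the pairs $(s,f)$ with $s\in F$ and for the pair $(f,k)$, hence for all pairs.
\end{proof}

\subsection{Proofs of the theorems}

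\begin{proof}[Proof of Theorem \ref{thm:B}]
If $\GG$ has a realization, then each $\delta_k$ is critical and $A_{\delta_k}$ is invertible, by Lemmas \ref{lem:critical} and \ref{lem:joined}. So $\delta_k$ is Lann\'er or $\At_{d-1}$, by Lemma \ref{lem:signs}(3).

Conversely, suppose that each $\delta_k$ is Lann\'er or $\At_{d-1}$. By Lemma \ref{lem:signs}(3), $U_n$ is the complement of the hyperplanes $\{\omega(\delta_k)=0\}$, for $\delta_k$ of type $\At_{d-1}$, in the space of cochains on $\D$. In particular it is nonempty. Proposition \ref{prop:main} identifies $\RR(\GG)$ with $U_n$. The rescaling \eqref{eq:rescale} adds the coboundary $u_s-u_t$ to $\omega_A(s,t)$, and the space of cochains modulo coboundaries is $H^1(\D,\R)$. The theorem follows by passing to the quotient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We first show that $\D$ is connected and that some set $L$ of $d+1$ pairwise adjacent facets is $2$-Lann\'er. If $n=d+1$, this holds with $L=S$ because $\GG$ is irreducible and large. Otherwise, let $k=d+2$, so that $S_k=\delta_k\cup\{f_k,k\}$. By Lemmas \ref{lem:critical} and \ref{lem:joined}(1), $\delta_k$ is critical, and one of the sets $\delta_k\cup\{f_k\}=S_{d+1}$ and $\delta_k\cup\{k\}$ is connected. Call it $L$. It properly contains the non-spherical set $\delta_k$, so it is neither spherical nor affine. By Section \ref{subsec:sequence}, it is $2$-Lann\'er. The graph $\D_{d+2}$ is connected, since it contains $L$ and the edge $\{f_k,k\}$. Each later node $j$ is linked to the earlier node $f_j$, so $\D$ is connected.

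\medskip

The first item now follows from Lemma \ref{lem:lanner}.

\medskip

The connected graph $\D$ has $n$ nodes and $e_+(\GG)+n-d-1$ edges, so
\[
\dim H^1(\D,\R)=e_+(\GG)-d.
\]
By Theorem \ref{thm:B}, the components of $\B(\GG)$ are the chambers of a finite arrangement of linear hyperplanes in this space. Chambers are open and convex, which proves the second item. Moreover, $\B(\GG)$ is connected if and only if the arrangement is empty, that is, $0\in U_n$. By Proposition \ref{prop:main}, this holds if and only if some realization has a symmetric Cartan matrix.

\medskip

It remains to see that such a realization exists if and only if a hyperbolic one does. A hyperbolic realization, with form $\langle\cdot,\cdot\rangle$, can be rescaled so that $\langle b_s,b_s\rangle=2$ for all $s$. Then $\alpha_s=\langle b_s,\cdot\rangle$, and $A$ is symmetric.

Conversely, let $A$ be symmetric. Then $A_L=\Cos_L$ has signature $(d,1)$ by Lemma \ref{lem:lanner}. So $(b_t)_{t\in L}$ is a basis of $V$, and we equip $V$ with the form whose Gram matrix in this basis is $A_L$. Thus $\alpha_t=\langle b_t,\cdot\rangle$ for $t\in L$. For $s\in S$ and $t\in L$, we get
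\[
\alpha_s(b_t)=\alpha_t(b_s)=\langle b_s,b_t\rangle.
\]
Hence $\alpha_s=\langle b_s,\cdot\rangle$ for every $s$, and $\sigma_s$ is the orthogonal reflection in the spacelike vector $b_s$. By the Perron--Frobenius theorem for $2\,\mathrm{Id}-A_L$, the negative eigenvalue of $A_L$ has an eigenvector $c>0$. The vector $z=\sum_{t\in L}c_tb_t$ is timelike, and $\alpha_s(z)\leqslant0$ for all $s\in S$. Let $\HH^d$ be the component of the set of timelike rays that contains $z$. For each $s$, the vector
\[
\tfrac12(z+\sigma_sz)=z-\tfrac12\alpha_s(z)\,b_s
\]
represents a point of $\HH^d$ on the facet $s$. So the realization is hyperbolic.
\end{proof}

\begin{rem}
For an example, take the $4$-simplex whose diagram is $K_{2,3}$ with all labels $3$, and truncate its three $\At_3$ vertices with right angles. Then $H^1(\D,\R)$ is a plane, and the three $4$-cycles of $K_{2,3}$ define three distinct lines in it. This gives the six cells found in \cite[Prop.~4.9]{CLM22}.
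\end{rem}

\begin{thebibliography}{MODW89}

\bibitem[CJRW89]{CJRW89}
N.~Cohen, C.~R. Johnson, L.~Rodman, and H.~J. Woerdeman.
Ranks of completions of partial matrices.
In \emph{The Gohberg anniversary collection, Vol.~I}, Oper. Theory Adv. Appl. 40, pages 165--185. Birkh\"auser, 1989.

\bibitem[CL15]{CL15}
S.~Choi and G.-S. Lee.
Projective deformations of weakly orderable hyperbolic Coxeter orbifolds.
\emph{Geom. Topol.}, 19(4):1777--1828, 2015.

\bibitem[CLM22]{CLM22}
S.~Choi, G.-S. Lee, and L.~Marquis.
Deformation spaces of Coxeter truncation polytopes.
\emph{J. Lond. Math. Soc. (2)}, 106, 2022. arXiv:2108.11689.

\bibitem[CS26]{CS26}
S.~Choi and Y.~Seo.
Reflection character varieties in $\mathrm{SL}_\pm(n,\R)$ for $2$-perfect labeled truncation polytopes.
Preprint, arXiv:2611.21700.

\bibitem[Fan66]{Fan66}
K.~Fan.
Some matrix inequalities.
\emph{Abh. Math. Sem. Univ. Hamburg}, 29:185--196, 1966.

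\bibitem[Gol77]{Gol77}
W.~M. Goldman.
\emph{Affine manifolds and projective geometry on surfaces}.
Bachelor's thesis, Princeton University, 1977.

\bibitem[Hum90]{Hum90}
J.~E. Humphreys.
\emph{Reflection groups and Coxeter groups}.
Cambridge Studies in Advanced Mathematics 29. Cambridge University Press, 1990.

\bibitem[Joh82]{Joh82}
G.~A. Johnson.
A generalization of $N$-matrices.
\emph{Linear Algebra Appl.}, 48:201--217, 1982.

\bibitem[Ko26]{Ko26}
S.~Ko.
Finiteness of integral representations on $2$-perfect truncation polytopes.
Preprint, arXiv:2604.22243.

\bibitem[Mar10]{Mar10}
L.~Marquis.
Espace des modules de certains poly\`edres projectifs miroirs.
\emph{Geom. Dedicata}, 147:47--86, 2010.

\bibitem[Mar17]{Mar17}
L.~Marquis.
Coxeter group in Hilbert geometry.
\emph{Groups Geom. Dyn.}, 11(3):819--877, 2017.

\bibitem[Max82]{Max82}
G.~Maxwell.
Sphere packings and hyperbolic reflection groups.
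\emph{J. Algebra}, 79(1):78--97, 1982.

\bibitem[MODW89]{MODW89}
J.~S. Maybee, D.~D. Olesky, P.~van den Driessche, and G.~Wiener.
Matrices, digraphs, and determinants.
\emph{SIAM J. Matrix Anal. Appl.}, 10(4):500--519, 1989.

\bibitem[Seo26]{Seo26}
Y.~Seo.
Projective deformation spaces of Coxeter cubes.
Preprint, arXiv:2612.00069.

\bibitem[Vin71]{Vin71}
\`E.~B. Vinberg.
Discrete linear groups that are generated by reflections.
\emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 35:1072--1112, 1971.

\end{thebibliography}

\end{document}
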